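\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The ES-BGK model with the correct Prandtl number]{A short proof of well-posedness for the ES-BGK model with the correct Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

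\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jeong and Park on existence and uniqueness of mild solutions to the ellipsoidal BGK (ES-BGK) model with the correct Prandtl number. Their proof rests on four anisotropic moment estimates. We replace these by a single estimate, obtained by integrating one pointwise inequality. It yields both the weighted $L^\infty$ bound for the Gaussian and the ellipticity of the temperature tensor. The solution is then found by the contraction principle. Our Lipschitz estimate restricts only one of its two arguments, so uniqueness holds among all nonnegative mild solutions, with no pointwise bounds assumed.
\end{abstract}

\maketitle
\tableofcontents
\noindent\textbf{keywords:} ES-BGK model; mild solution; moment estimate; unconditional uniqueness.

\section{Introduction}\label{sec:intro}

This paper concerns the ellipsoidal BGK (ES-BGK) equation
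\begin{align*}
\partial_tf+v\cdot\nabla_xf=\frac1{1-\nu}(\M_\nu[f]-f),\qquad f(0)=f_0,
\end{align*}
for a particle density $f(t,x,v)\ge0$, where $x,v\in\R^3$ and $-1/2\le\nu<1$. The density $\rho$, the bulk velocity $U$, the stress tensor $\Theta$ and the temperature $T$ of $f$ are
\begin{align*}
\rho=\int_{\R^3}f\,dv,\qquad
\rho U=\int_{\R^3}vf\,dv,\qquad
\rho\Theta=\int_{\R^3}(v-U)\otimes(v-U)f\,dv,\qquad
T=\frac13\tr\Theta.
\end{align*}
They determine the temperature tensor $\TT_\nu=(1-\nu)TI+\nu\Theta$ and the Gaussian
\begin{align*}
\M_\nu[f]=\frac{\rho}{\sqrt{\det(2\pi\TT_\nu)}}
\exp\left(-\frac12(v-U)^T\TT_\nu^{-1}(v-U)\right),
\end{align*}
which is taken to be zero where $\rho=0$. The choice $\nu=0$ is the BGK model \cite{BGK}. Holway \cite{Holway} added the parameter $\nu$ in order to tune the Prandtl number, which equals $1/(1-\nu)$. The value $2/3$ of a monatomic gas is reached at the endpoint $\nu=-1/2$.

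\subsection{The Gaussian bound at \texorpdfstring{$\nu=-1/2$}{nu=-1/2}}
Global well-posedness in weighted $L^\infty$ spaces depends on a linear bound for $\M_\nu[f]$ in terms of $f$. Perthame and Pulvirenti \cite{PP} proved such a bound for $\nu=0$. It carries over to $-1/2<\nu<1$, because $\TT_\nu$ is then comparable to $TI$ \cite{Yun}. At $\nu=-1/2$ this comparison fails.

Jeong and Park \cite{JP} recently proved the bound at the endpoint. They establish four moment estimates, called (B1)--(B4) in their paper. Each has its own decomposition of velocity space and its own optimization. The last requires two successive decompositions and an integration over elliptical slices orthogonal to the longest axis of $\Theta$. The Gaussian bound is assembled from these estimates by cases, according to the size of $|U|$.

All that the theorem needs from the four estimates is the inequality
\begin{align}\label{eq:intro-key}
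\frac{\rho\,(1+|U|^2+\tr\Theta)^{q/2}}{\sqrt{\det\Theta}}
\le K_q\esssup_{v\in\R^3}\,(1+|v|^2)^{q/2}f,\qquad q>5.
\end{align}
This inequality is implicit in \cite{JP}, as a combination of (B1), (B3) and (B4). Our main point is that it can be proved directly, more quickly than any one of its parts is proved there. We compare $1+|v|^2$ with a multiple of $1+(v-U)^T\Theta^{-1}(v-U)$, choosing the multiple so that the second function has half the $f$-average of the first. No direction is singled out, the bulk velocity needs no separate treatment, and there is no parameter to optimize.

The rest of the argument also becomes shorter. Ellipticity is read off from \eqref{eq:intro-key}. Lipschitz continuity of the Gaussian follows from its smoothness in finitely many moments and from conservation of mass and energy. One application of the contraction principle then gives the solution with all its pointwise bounds.

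\subsection{Main result}
We use the following notation.
\begin{itemize}
\item We write $\jb a=(1+|a|^2)^{1/2}$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.
\item For $\phi=\phi(x,v)$, we set
\begin{gather*}
\|\phi\|_{L^\infty_q}=\esssup_{x,v}\jb v^q|\phi|,\qquad
\|\phi\|_{L^\infty_{r,q}}=\esssup_{x,v}\jb x^r\jb v^q|\phi|,\\
\|\phi\|_{L^1_2}=\int_{\R^6}\jb v^2|\phi|\,dx\,dv.
\end{gather*}
\item For a function $h=h(v)$ of velocity alone, we set
\begin{align*}
N_q(h)=\esssup_v\jb v^q|h|,\qquad \|h\|=\int_{\R^3}\jb v^2|h|\,dv,
\end{align*}
and we write $h\in L^1_2(\R^3)$ if $\|h\|<\infty$.
\item We abbreviate $\M=\M_{-1/2}$ and $\TT=\TT_{-1/2}=\frac12\bigl((\tr\Theta)I-\Theta\bigr)$. A subscript, as in $\rho_f$, shows which function a field belongs to.
\end{itemize}
As in \cite{JP}, we rescale $t$ and $x$ to remove the factor $1/(1-\nu)$, and study
\begin{align}\label{eq:main}
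\partial_tf+v\cdot\nabla_xf=\M[f]-f,\qquad f(0)=f_0.
\end{align}

\begin{definition}
A nonnegative $f\in C([0,T_*];L^1_2(\R^6))$ is a mild solution of \eqref{eq:main} if, for each $t\in[0,T_*]$ and almost every $(x,v)$,
\begin{align}\label{eq:mild}
f(t,x,v)=e^{-t}f_0(x-tv,v)+\int_0^te^{-(t-s)}\M[f](s,x-(t-s)v,v)\,ds.
\end{align}
\end{definition}

\begin{theorem}\label{thm:main}
Fix $r>3$, $q>5$ and $T_*>0$. Let $f_0\ge0$ have finite norms $\|f_0\|_{L^\infty_{q+r}}$ and $\|f_0\|_{L^\infty_{r,q}}$. Suppose that, for some $\rho_0>0$,
\begin{align}\label{eq:nonvacuum}
\int_{\R^3}f_0(x-tv,v)\,dv\ge\rho_0\jb x^{-r}
\qquad\text{for each }t\in[0,T_*]\text{ and almost every }x.
\end{align}
Then \eqref{eq:main} has exactly one nonnegative mild solution $f\in C([0,T_*];L^1_2(\R^6))$. For each $t\in[0,T_*]$, it obeys the weighted bounds
\begin{align}\label{eq:thm-weighted}
\|f(t)\|_{L^\infty_{q+r}}\le e^{C_1t}\|f_0\|_{L^\infty_{q+r}},\qquad
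\|f(t)\|_{L^\infty_{r,q}}\le C_2e^{C_3t}\bigl(\|f_0\|_{L^\infty_{r,q}}+\|f_0\|_{L^\infty_{q+r}}\bigr),
\end{align}
and, for almost every $x$,
\begin{align}\label{eq:thm-macro}
\rho_f(t,x)\ge e^{-T_*}\rho_0\jb x^{-r},\qquad c_lI\le\TT_f(t,x)\le c_uI.
\end{align}
Here $C_1,C_2,C_3$ depend only on $q,r,T_*$, while $0<c_l<c_u$ depend only on $q,r,T_*,\rho_0$ and the two norms of $f_0$. Moreover, for each $t\in[0,T_*]$,
\begin{align}
\int_{\R^6}(1,v,|v|^2)f(t)\,dx\,dv&=\int_{\R^6}(1,v,|v|^2)f_0\,dx\,dv,\label{eq:thm-conservation}\\
\int_{\R^6}f(t)\ln f(t)\,dx\,dv&\le\int_{\R^6}f_0\ln f_0\,dx\,dv.\label{eq:thm-entropy}
\end{align}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite{JP}. The further hypotheses made there, $f_0\in L^1_2$ and $f_0\ln f_0\in L^1$, follow from $\|f_0\|_{L^\infty_{r,q}}<\infty$. In \cite{JP}, uniqueness is proved among solutions that satisfy weighted upper bounds and a density lower bound. Here the competing solution is arbitrary.
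\end{remark}

\subsection{Literature review}
For the BGK model, Perthame \cite{Perthame} constructed global weak solutions. The method of propagating weighted $L^\infty$ bounds and then contracting in $L^1_2$ is due to Perthame and Pulvirenti \cite{PP}, and Mischler \cite{Mischler} adapted it to the whole space. We follow this method.

For the ES-BGK model, the $H$-theorem and the determinant inequality behind it are due to Andries, Le Tallec, Perlat and Perthame \cite{ALPP}. We reproduce the short entropy comparison in Section~\ref{sec:construction}. For $-1/2<\nu<1$, classical solutions were obtained in \cite{Yun} and weak solutions in \cite{PY}.

At $\nu=-1/2$, entropy production was studied in \cite{KLY}, weak solutions in \cite{SY}, and stationary flows in \cite{BY}. The closest work to ours is \cite{JP}, which also lists further references. From it we take the idea of estimating $\Theta$ first and passing to $\TT$ through the determinant, and the use of homogeneity to handle a decaying density. Splitting a moment at a threshold goes back to \cite{PP}, and the proof of (B4) in \cite{JP} already compares two quadratic forms. What we add is the choice of forms that makes a single comparison sufficient. The division into small and large differences in Proposition~\ref{prop:lipschitz} is a standard device; Koo and Song \cite{KS} use a similar one for a barotropic BGK model. No result from these papers is assumed in our proofs.

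\medskip
Section~\ref{sec:moment} proves \eqref{eq:intro-key} and the Gaussian bound. Section~\ref{sec:lipschitz} treats ellipticity and Lipschitz continuity, and Section~\ref{sec:construction} proves Theorem~\ref{thm:main}.

\section{The ellipsoidal moment estimate}\label{sec:moment}

In this section and the next, $h\in L^1_2(\R^3)$ is a nonnegative function of $v$ with $\rho>0$, and $\rho,U,\Theta,\TT$ are its fields. Since planes have measure zero,
\begin{align*}
\rho\,\xi^T\Theta\xi=\int_{\R^3}\bigl((v-U)\cdot\xi\bigr)^2h\,dv>0\qquad\text{for }\xi\ne0.
\end{align*}
So $\Theta$ has eigenvalues $\theta_1\ge\theta_2\ge\theta_3>0$. The eigenvalues of $\TT$ are the three numbers $(\theta_i+\theta_j)/2\ge\sqrt{\theta_i\theta_j}$ with $i<j$. Hence
\begin{align}\label{eq:tensor}
\tr\TT=\tr\Theta,\qquad\det\TT\ge\det\Theta,\qquad\theta_3I\le\TT\le\theta_1I.
\end{align}
Put $A=1+|U|^2+\tr\Theta$. The Gaussian $\M[h]$ has mass $\rho$, mean $U$ and covariance $\TT$, so the trace identity gives
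\begin{align}\label{eq:moments}
\int_{\R^3}(1,v,|v|^2)\M[h]\,dv=\int_{\R^3}(1,v,|v|^2)h\,dv,\qquad
\|\M[h]\|=\|h\|=\rho A.
\end{align}

\begin{proposition}[Moment estimate]\label{prop:moment}
If $q>5$ and $N_q(h)<\infty$, then
\begin{align*}
\frac{\rho A^{q/2}}{\sqrt{\det\Theta}}\le K_qN_q(h),
\qquad\text{where}\quad
K_q=2\cdot8^{q/2-1}\int_{\R^3}\jb z^{2-q}\,dz<\infty.
\end{align*}
\end{proposition}

\begin{proof}
Let
\begin{align*}
b(v)=\frac A8\Bigl(1+(v-U)^T\Theta^{-1}(v-U)\Bigr).
\end{align*}
The definition of $\Theta$ gives $\int bh\,dv=\frac A8\rho\,(1+\tr(\Theta^{-1}\Theta))=\rho A/2$. For almost every $v$,
\begin{align*}
\jb v^2h\le bh+N_q(h)\,b^{1-q/2}.
\end{align*}
Indeed, the first term suffices where $\jb v^2\le b$, and elsewhere $\jb v^2h\le N_q(h)\jb v^{2-q}\le N_q(h)b^{1-q/2}$. Integrate this inequality. In the last term substitute $v=U+\Theta^{1/2}z$, which turns $b$ into $\frac A8\jb z^2$. The result is
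\begin{align*}
\rho A\le\frac{\rho A}2+N_q(h)\Bigl(\frac A8\Bigr)^{1-q/2}\sqrt{\det\Theta}\int_{\R^3}\jb z^{2-q}\,dz,
\end{align*}
and the claim follows on rearranging.
\end{proof}

\begin{lemma}[Gaussian bound]\label{lem:gaussian}
For each $q>5$ there is a constant $B_q$ such that $N_q(\M[h])\le B_qN_q(h)$.
\end{lemma}

\begin{proof}
Write $v=U+\TT^{1/2}z$. By \eqref{eq:tensor} and the Cauchy--Schwarz inequality,
\begin{align*}
\jb v^2\le1+\bigl(|U|+\sqrt{\tr\Theta}\,|z|\bigr)^2\le A\jb z^2.
\end{align*}
Since $\det\TT\ge\det\Theta$, it follows that
\begin{align*}
\jb v^q\M[h](v)\le\frac{\rho A^{q/2}}{\sqrt{\det\Theta}}\,\jb z^qe^{-|z|^2/2}.
\end{align*}
By Proposition~\ref{prop:moment}, we may take $B_q=K_q\sup_z\jb z^qe^{-|z|^2/2}$.
\end{proof}

\section{Uniform ellipticity and one-sided Lipschitz continuity}\label{sec:lipschitz}

Both results of this section depend on $h$ only through an upper bound for the ratio $N_q(h)/\rho$.

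\begin{proposition}\label{prop:elliptic}
Let $q>5$ and $N_q(h)\le R\rho$. Set $c_l=(K_qR)^{-2}$ and $c_u=(K_qR)^{2/(q-3)}$. Then $c_l\le\theta_3<A\le c_u$, and consequently $c_lI\le\TT\le c_uI$.
\end{proposition}

\begin{proof}
As $\det\Theta\le\theta_3A^2$, Proposition~\ref{prop:moment} gives $A^{q-2}\le(K_qR)^2\theta_3$. Using $A\ge1$ on the left, we get $\theta_3\ge c_l$. Using $\theta_3<A$ on the right, we get $A\le c_u$. The bounds on $\TT$ follow from \eqref{eq:tensor} and $\theta_1\le A$.
\end{proof}

\begin{proposition}\label{prop:lipschitz}
Let $q>5$ and $N_q(h)\le R\rho$. There is $L=L(q,R)>0$ such that every nonnegative $g\in L^1_2(\R^3)$ satisfies
\begin{align*}
\|\M[h]-\M[g]\|\le L\|h-g\|.
\end{align*}
\end{proposition}

\begin{proof}
Since $\M[ag]=a\M[g]$ for $a>0$, we may divide $h$ and $g$ by $\rho_h$ and assume $\rho_h=1$. Consider the moments
\begin{align*}
m(g)=\int_{\R^3}(1,v,v\otimes v)g\,dv\in\R\times\R^3\times\operatorname{Sym}_3.
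\end{align*}
In the Euclidean norm, $|m(h)-m(g)|\le\|h-g\|$. Let $\mathcal O$ be the open set of points $m=(\rho,\rho U,\rho(\Theta+U\otimes U))$ with $\rho>0$ and $\Theta$ positive definite. On $\mathcal O$, the fields $\rho,U,\TT$ are smooth functions of $m$, and $\TT$ is positive definite. Let $G(m,v)$ be the Gaussian with these fields, so that $\M[g]=G(m(g),\cdot)$ whenever $m(g)\in\mathcal O$.

By Proposition~\ref{prop:elliptic}, $m(h)$ lies in the compact subset of $\mathcal O$ given by
\begin{align*}
\rho=1,\qquad\Theta\ge c_lI,\qquad1+|U|^2+\tr\Theta\le c_u.
\end{align*}
Choose $\delta>0$ so that the closed $\delta$-neighborhood $\mathcal K$ of this set is contained in $\mathcal O$. Each component of $\nabla_mG$ is $G$ times a polynomial in $v$ of degree at most two, with coefficients continuous in $m$. Since $\mathcal K$ is compact,
\begin{align*}
|\nabla_mG(m,v)|\le Ce^{-c|v|^2}\qquad\text{for }m\in\mathcal K,\ v\in\R^3.
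\end{align*}
The positive constants $\delta,c,C$ depend only on $q$ and $R$.

If $\|h-g\|\le\delta$, the segment from $m(h)$ to $m(g)$ lies in $\mathcal K$. The mean value theorem gives $|\M[h]-\M[g]|\le Ce^{-c|v|^2}\|h-g\|$, which we integrate against $\jb v^2$. If $\|h-g\|>\delta$, then \eqref{eq:moments} and $\|h\|\le c_u$ give
\begin{equation*}
\|\M[h]-\M[g]\|\le\|h\|+\|g\|\le2\|h\|+\|h-g\|\le\Bigl(1+\frac{2c_u}\delta\Bigr)\|h-g\|.\qedhere
\end{equation*}
\end{proof}

\section{Construction of the mild solution}\label{sec:construction}

From now on, $f_0$ satisfies the hypotheses of Theorem~\ref{thm:main}. In particular $f_0\in L^1_2(\R^6)$, because $r>3$ and $q>5$. The formula $S_t\phi(x,v)=e^{-t}\phi(x-tv,v)$ defines a strongly continuous semigroup of contractions on $L^1_2(\R^6)$. Let $Y$ be the set of nonnegative elements of $C([0,T_*];L^1_2(\R^6))$. For $f\in Y$, the function $\M[f]$ is measurable and nonnegative, and $\|\M[f(s)]\|_{L^1_2}=\|f(s)\|_{L^1_2}$ by \eqref{eq:moments}. Hence
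\begin{align*}
\Phi f(t)=S_tf_0+\int_0^tS_{t-s}\M[f(s)]\,ds
\end{align*}
maps $Y$ into $Y$. Its fixed points are exactly the nonnegative mild solutions.

We treat the two weighted bounds together. Set
\begin{align*}
w_1=\jb v^{q+r},\qquad w_2=\jb v^q\max\{\jb x,\jb v\}^r,\qquad\kappa_1=1,\qquad\kappa_2=(1+T_*)^r,
\end{align*}
and $\|\phi\|_{w_i}=\esssup w_i|\phi|$. Thus $\|\phi\|_{w_1}=\|\phi\|_{L^\infty_{q+r}}$ and $\|\phi\|_{w_2}=\max\{\|\phi\|_{L^\infty_{r,q}},\|\phi\|_{L^\infty_{q+r}}\}$. With $B=\max\{B_q,B_{q+r}\}$, we have
\begin{align}\label{eq:two-bounds}
\|S_t\phi\|_{w_i}\le\kappa_ie^{-t}\|\phi\|_{w_i},\qquad
\|\M[\phi]\|_{w_i}\le B\|\phi\|_{w_i}
\end{align}
for $i=1,2$, $0\le t\le T_*$ and nonnegative $\phi\in L^1_2(\R^6)$. The first inequality follows from $\jb{x+tv}\le\jb x+t|v|$. The second is Lemma~\ref{lem:gaussian}, applied for fixed $x$ with the exponents $q$ and $q+r$.

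Let $\Omega$ be the set of $f\in Y$ such that, for each $t\in[0,T_*]$,
\begin{itemize}
\item $(A_1)$: $f(t)\ge S_tf_0$;
\item $(A_2)$: $\|f(t)\|_{w_i}\le\kappa_ie^{(\kappa_iB-1)t}\|f_0\|_{w_i}$ for $i=1,2$.
\end{itemize}
This set contains $t\mapsto S_tf_0$. It is closed in $C([0,T_*];L^1_2)$, since almost everywhere inequalities survive $L^1$ limits. For $f\in\Omega$, each $t$ and almost every $x$, conditions $(A_1)$, $(A_2)$ and \eqref{eq:nonvacuum} give
\begin{align}\label{eq:ratio}
\rho_f(t,x)\ge e^{-t}\rho_0\jb x^{-r},\qquad
N_q(f(t,x,\cdot))\le\jb x^{-r}\|f(t)\|_{w_2}\le R\rho_f(t,x),
\end{align}
where $R=\kappa_2e^{\kappa_2BT_*}\|f_0\|_{w_2}/\rho_0$. Let $L=L(q,R)$ be the constant of Proposition~\ref{prop:lipschitz}. We give $Y$ the metric
\begin{align*}
d(f,g)=\sup_{0\le t\le T_*}e^{-2Lt}\|f(t)-g(t)\|_{L^1_2},
\end{align*}
for which $\Omega$ is complete.

\begin{proposition}\label{prop:contraction}
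The map $\Phi$ sends $\Omega$ into $\Omega$, and
\begin{align}\label{eq:contraction}
d(\Phi f,\Phi g)\le\tfrac12d(f,g)\qquad\text{for all }f\in\Omega,\ g\in Y.
\end{align}
\end{proposition}

\begin{proof}
Let $f\in\Omega$. Then $\Phi f$ satisfies $(A_1)$ because $\M[f]\ge0$. It satisfies $(A_2)$ because, by \eqref{eq:two-bounds},
\begin{align*}
\|\Phi f(t)\|_{w_i}
\le\kappa_ie^{-t}\|f_0\|_{w_i}\Bigl(1+\int_0^t\kappa_iBe^{\kappa_iBs}\,ds\Bigr)
=\kappa_ie^{(\kappa_iB-1)t}\|f_0\|_{w_i}.
\end{align*}
Now let $g\in Y$. By \eqref{eq:ratio}, Proposition~\ref{prop:lipschitz} applies to $f(s,x,\cdot)$ and $g(s,x,\cdot)$ for each $s$ and almost every $x$. Integrating in $x$, we obtain
\begin{equation*}
\|\Phi f(t)-\Phi g(t)\|_{L^1_2}
\le L\int_0^t\|f(s)-g(s)\|_{L^1_2}\,ds
\le\tfrac12e^{2Lt}d(f,g).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\leavevmode

\noindent$\bullet$ \textbf{Existence, uniqueness and bounds.}
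The contraction principle gives a fixed point $f\in\Omega$ of $\Phi$. If $g\in Y$ is any mild solution, then \eqref{eq:contraction} reads $d(f,g)\le\frac12d(f,g)$, so $g=f$. Condition $(A_2)$ gives \eqref{eq:thm-weighted} with $C_1=B-1$, $C_2=\kappa_2$ and $C_3=\kappa_2B-1$. The bounds \eqref{eq:thm-macro} follow from \eqref{eq:ratio} and Proposition~\ref{prop:elliptic}.

\smallskip
\noindent$\bullet$ \textbf{Conservation laws.}
Let $\psi$ be one of $1,v_1,v_2,v_3,|v|^2$, and let $u(t)=\int\psi f(t)\,dx\,dv$. Integrating \eqref{eq:mild} against $\psi$ and using \eqref{eq:moments}, we find
\begin{align}\label{eq:volterra}
u(t)=e^{-t}u(0)+\int_0^te^{-(t-s)}u(s)\,ds.
\end{align}
So $y(t)=e^t(u(t)-u(0))$ satisfies $y(t)=\int_0^ty(s)\,ds$, and therefore vanishes. This is \eqref{eq:thm-conservation}.

\smallskip
\noindent$\bullet$ \textbf{Entropy inequality.}
By $(A_2)$ and \eqref{eq:two-bounds}, both $f$ and $\M[f]$ are at most $C\jb x^{-r}\jb v^{-q}$ on $[0,T_*]$. Choose $\alpha\in(0,1)$ with $\alpha r>3$ and $\alpha q>3$. Since $|z\ln z|\le Cz^\alpha$ for bounded $z\ge0$, the functions $f\ln f$ and $\M[f]\ln\M[f]$ have a common integrable majorant in $(x,v)$ that is independent of $t$.

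For fixed $(t,x)$, let $\mathcal G$ be the Gaussian with mass $\rho_f$, mean $U_f$ and covariance $\Theta_f$. We integrate the elementary inequality $f\ln f\ge f\ln\mathcal G+f-\mathcal G$ in $v$ and use \eqref{eq:tensor}:
\begin{align*}
\int_{\R^3}f\ln f\,dv
&\ge\rho_f\ln\frac{\rho_f}{\sqrt{\det(2\pi\Theta_f)}}-\frac32\rho_f\\
&\ge\rho_f\ln\frac{\rho_f}{\sqrt{\det(2\pi\TT_f)}}-\frac32\rho_f
=\int_{\R^3}\M[f]\ln\M[f]\,dv.
\end{align*}
The weights $e^{-t}$ and $e^{-(t-s)}ds$ in \eqref{eq:mild} have total mass one. Apply Jensen's inequality to $z\ln z$, integrate in $(x,v)$, and use the last display. This shows that $u(t)=\int f(t)\ln f(t)\,dx\,dv$ satisfies \eqref{eq:volterra} with $\le$ in place of equality. The bounded function $y(t)=e^t(u(t)-u(0))$ then obeys $y(t)\le\int_0^ty(s)\,ds$. Gronwall's lemma gives $y\le0$, which is \eqref{eq:thm-entropy}.
\end{proof}

\begin{remark}
On the torus $x\in\mathbb T^3$, the same proof applies with $r=0$; the entropy step then needs only $\alpha q>3$. The proof also covers \eqref{eq:main} with $\M_\nu$ in place of $\M$, for every $-1/2\le\nu<1$. Indeed, the eigenvalues of $\TT_\nu$ are the averages $\frac{1+2\nu}3\theta_i+\frac{1-\nu}3\sum_{j\ne i}\theta_j$, so \eqref{eq:tensor} holds by the weighted arithmetic--geometric mean inequality. The constants in \eqref{eq:thm-weighted} and \eqref{eq:thm-macro} do not depend on $\nu$.
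\end{remark}

\begin{thebibliography}{99}

\bibitem{ALPP}
P.~Andries, P.~Le~Tallec, J.-P. Perlat, and B.~Perthame.
The Gaussian-BGK model of Boltzmann equation with small Prandtl number.
\emph{Eur. J. Mech. B Fluids}, 19(6):813--830, 2000.

\bibitem{BGK}
P.~L. Bhatnagar, E.~P. Gross, and M.~Krook.
A model for collision processes in gases. I.
\emph{Phys. Rev.}, 94:511--525, 1954.

\bibitem{BY}
S.~Brull and S.-B. Yun.
Stationary flows of the ES-BGK model with the correct Prandtl number.
arXiv:2012.08490.

\bibitem{Holway}
L.~H. Holway.
New statistical models for kinetic theory: methods of construction.
\emph{Phys. Fluids}, 9:1658--1673, 1966.

\bibitem{JP}
H.-W. Jeong and S.~Park.
Unique mild solution for the ES-BGK model with the correct Prandtl number.
arXiv:2610.11867, 2026.

\bibitem{KLY}
D.~Kim, M.-S. Lee, and S.-B. Yun.
Entropy production estimate for the ES-BGK model with the correct Prandtl number.
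\emph{J. Math. Anal. Appl.}, 514(2):126323, 2022.

\bibitem{KS}
D.~Koo and S.~Song.
Global mild solutions to a BGK model for barotropic gas dynamics.
arXiv:2409.04129, 2024.

\bibitem{Mischler}
S.~Mischler.
Uniqueness for the BGK-equation in $\R^N$ and rate of convergence for a semi-discrete scheme.
\emph{Differential Integral Equations}, 9(5):1119--1138, 1996.

\bibitem{PY}
S.~J. Park and S.-B. Yun.
Cauchy problem for the ellipsoidal-BGK model of the Boltzmann equation.
\emph{J. Math. Phys.}, 57(8):081512, 2016.

\bibitem{Perthame}
B.~Perthame.
Global existence to the BGK model of Boltzmann equation.
\emph{J. Differential Equations}, 82:191--205, 1989.

\bibitem{PP}
B.~Perthame and M.~Pulvirenti.
Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model.
\emph{Arch. Rational Mech. Anal.}, 125:289--295, 1993.

\bibitem{SY}
S.-J. Son and S.-B. Yun.
Cauchy problem for the ES-BGK model with the correct Prandtl number.
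\emph{Partial Differ. Equ. Appl.}, 3(3):41, 2022.

\bibitem{Yun}
S.-B. Yun.
Classical solutions for the ellipsoidal BGK model with fixed collision frequency.
\emph{J. Differential Equations}, 259:6009--6037, 2015.

\end{thebibliography}

\end{document}
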